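\documentclass[11pt,fleqn]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{{\mathsf E}}
\newcommand{\PP}{{\mathsf P}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\head}[1]{\par\medskip\noindent{\bfseries #1}}
\numberwithin{equation}{section}

\begin{document}
\title{\sffamily Signal Detection in Large Arrays\\ When the Spectrum Does Not Split}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of sources received by a large array can be read from the sample covariance matrix when its spectrum splits into a noise part and a signal part. We determine what can be achieved when it does not split. For $p$ sensors, a proportional number of snapshots, and signal eigenvalues that fill a known interval, the minimax error in the number of sources is of exact order $p^h(\log p)^{(3-h)/2}$, where $h$ is an explicit harmonic measure. We also show that exact detection remains possible after the two parts have merged: at a nondegenerate threshold, it is possible if and only if the splitting inequality of Silverstein and Combettes is violated by $o((\log p)^{-2/3})$. The upper bounds require four moments. The lower bounds hold for all estimators, with real or complex Gaussian data.
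\end{abstract}

\section{Introduction}
A basic task in array processing is to find the number $q$ of sources received by $p$ sensors in white noise. This is the number of eigenvalues of the covariance matrix $R$ that exceed the unknown noise power, and it has to be inferred from $n$ snapshots. Silverstein and Combettes \cite{SC} studied the problem for large and comparable $p$, $q$, and $n$. By their main result (Theorem~3 and Proposition~2 there), the limiting sample spectrum splits into a noise part and a signal part exactly when an explicit function $g$ satisfies $\min g<1$, and the signal part then has mass $q/p$. This gives $q$ up to $o(p)$. Their simulations suggested that the count is in fact exact, which Bai and Silverstein later proved \cite{BS98,BS99}.

Less is known without splitting. For a bounded number of weak sources, Onatski, Moreira, and Hallin \cite{OMH} found the best power of eigenvalue tests against a white background, and Dobriban \cite{Dob} found the best linear spectral statistics against a known general background. If $R$ has a fixed and known number of distinct eigenvalues, moment methods estimate its spectral distribution at the rate $1/n$ \cite{BCY,RMSE}. For an arbitrary signal spectrum, the estimators of \cite{EK,KV} give $q$ up to $o(p)$. Closest to the present work, Deitmar \cite{Dei} estimates $\tr\psi(R)$ to within $n^{\varepsilon}$ for $\psi$ holomorphic on a large enough domain, and notes that the Marchenko--Pastur equation gives direct access only to the region $\{g<1\}$ of the complex plane. The number of sources is not a functional of this kind.

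The purpose of this paper is to find the best possible accuracy when the splitting condition fails. Theorem~3 gives the minimax error up to a constant factor, and Theorem~4 says exactly how far the splitting condition can be relaxed without losing exact detection. The proofs use the cycle statistics of Kong and Valiant \cite{KV}. They also borrow two ideas: centered cycles as orthogonal coordinates for a likelihood, as in Banerjee and Ma \cite{BM}, and the derivation of minimax rates from inequalities of three-lines type, as in Polyanskiy, Suresh, and Wu \cite{PSW}.

Section~\ref{sec:2} contains two results on random matrices. They are applied to signal detection in Section~\ref{sec:3}, and Section~\ref{sec:4} concludes. The proofs are collected in the Appendix (Section~\ref{sec:5}).

\section{Spectral Statistics of Random Matrices}
\label{sec:2}
We write $\ell=\log p$ and $(n)_k=n(n-1)\cdots(n-k+1)$. Statements are meant for large $p$ and, except in Theorem~1, $p/n\to y\in\left]0,\infty\right[$. The letters $c$ and $C$ denote positive constants that may change from line to line, and $\asymp$ denotes equality up to such constants. The imaginary unit is $\imath$, and $\langle Q,Q'\rangle=\tr QQ'^*$.

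Let $X_i=\Gamma V_i$ for $1\leq i\leq n$, where $\Gamma$ is a $p\times m$ matrix with $m\leq2p$. The entries of the vectors $V_i$ are independent copies of a fixed random variable $\xi$ with $\EE\xi=0$, $\EE|\xi|^2=1$, and $\EE|\xi|^4<\infty$. In the \emph{Gaussian case}, $\xi$ is a standard real or complex Gaussian. Let $t=(t_1,\dots,t_p)$ be the spectrum of $R=\Gamma\Gamma^*$, and put $\nu_t=n^{-1}\sum_jt_j^2\delta_{t_j}$. For $w,w'\in\CC$ and $A>0$, define
\[
g_t(w,w')=\int\frac{d\nu_t(x)}{(w-x)(\overline{w'}-x)},\quad g_t(w)=g_t(w,w),\quad
g_t^A(w)=\int\min\{|w-x|^{-2},A\}\,d\nu_t(x).
\]

For a real polynomial $\psi$, let $U_\psi$ be the statistic that is linear in $\psi$, with $U_1=p$ and
\[
U_{x^k}=\frac1{(n)_k}\sum_{i_1,\dots,i_k\ \rm distinct}\tr\big(X_{i_1}X_{i_1}^*\cdots X_{i_k}X_{i_k}^*\big).
\]
This is the symmetrized estimator of \cite{KV}. For $f$ holomorphic near the spectrum, with divided differences $f[x_1,\dots,x_k]$, put
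\[
\|f\|_{t,k}^2=\int|f[x_1,\dots,x_k]|^2\,d\nu_t^{\otimes k},\qquad
\|f\|_t^2=\sum_{k\geq1}\frac{\|f\|_{t,k}^2}k .
\]
If $f$ is holomorphic on and inside a system of contours $\cC$ that surrounds the spectrum, then
\begin{equation}\label{eq:mink}
f[x_1,\dots,x_k]=\frac1{2\pi\imath}\oint_\cC\frac{f(w)\,dw}{\prod_i(w-x_i)},
\quad\text{hence}\quad
\|f\|_{t,k}\leq\int_\cC|f|\,g_t^{k/2}\,|dw|.
\end{equation}

\head{Theorem 1.}
Let $n\geq p/\ell^2$, let $\psi$ have degree at most $p^{1/6}$, and let $\cC$ be a contour around the spectrum on which $g_t\leq1$ and $\max_jt_j/|w-t_j|\leq b$, with $b$ fixed. Then $\EE U_\psi=\tr\psi(R)$ and
\[
\Var U_\psi\leq C\|\psi'\|_t^2+Cp^{-1/4}\Big(\int_\cC|\psi'|\,|dw|\Big)^2 .
\]

By \eqref{eq:mink}, the quadratic form $\|\cdot\|_t^2$ has the kernel $-\log(1-g_t(w,w'))$, which also underlies the central limit theorem of \cite{BS04}.

The next result goes in the opposite direction. To first order, the mean of any bounded invariant statistic varies like the trace of a holomorphic function of $R$. Let $z_1,\dots,z_p$ be independent standard Gaussian vectors in $\RR^n$ or $\CC^n$. For a measurable function $F$ with values in $[0,1]$, put
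\begin{equation}\label{eq:Phi}
\Phi(t)=\EE F\Big(\sum_jt_jz_jz_j^*\Big).
\end{equation}

\head{Theorem 2.}
Fix $A>0$. Suppose that the $t_j$ lie in a fixed compact subset of $\left]0,\infty\right[$ and take at most $\sqrt p$ distinct values. Then there is a holomorphic function $f$ on $\Omega_t=\{g_t^A>1+p^{-1/20}\}$ with the following properties, the constants being independent of $F$ and $t$.
\begin{enumerate}
\item $|\partial_j\Phi(t)-f(t_j)|\leq p^{-2}$ whenever $t_j\in\Omega_t$.
\item $|f|\leq C/(g_t^A-1)$ on $\Omega_t$.
\item For every arc $\gamma\subset\Omega_t$ at distance at least $A^{-1/2}$ from the $t_j$,
\[
\int_\gamma|f|^2\,|dw|\leq C\sup_{w\in\gamma}\int_\gamma\frac{|dw'|}{|g_t(w)g_t(w')-g_t(w,w')|^2}.
\]
\end{enumerate}

\section{Application to Signal Detection}
\label{sec:3}
\subsection{The Problem and the Assumptions}
As in \cite{SC}, the snapshots are $X_i=\Gamma V_i$ with $\Gamma=[B\;\;\sqrt s\,I_p]$, where $B$ is a $p\times q$ matrix of rank $q<p$ and $s$ is the noise power. We call $S=(B,s)$ a \emph{scenario}. The matrix $R=BB^*+sI_p$ has $p-q$ noise eigenvalues equal to $s$ and $q$ larger signal eigenvalues. Let $F^R$ be the distribution function of its eigenvalues. We write $g_S$ for $g_t$.

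Arbitrarily weak sources cannot be counted, so the signal eigenvalues are assumed to lie in a known interval $I=[b_1,b_2]$ with $b_1<b_2$. Fix a reference distribution
\[
H=(1-y_1)\delta_{\sigma^2}+y_1G,\qquad 0<\sigma^2<b_1,\quad0\leq y_1<1,
\]
where $G$ is a probability distribution on $I$. Let $\cS_p(\varepsilon)$ be the set of scenarios with signal eigenvalues in $I$ such that
\[
|s-\sigma^2|\leq\varepsilon\quad\text{and}\quad\int|F^R(x)-H(x)|\,dx\leq\varepsilon .
\]
We always take $\varepsilon$ small, so that $p-q\geq cp$. An estimator is any function of the snapshots. It may depend on $H$, $I$, and the class of scenarios considered.

Define $g$ and $g^A$ like $g_t$ and $g_t^A$, with $yx^2dH(x)$ in place of $d\nu_t(x)$. Thus
\[
g(w)=y\int\frac{x^2\,dH(x)}{|w-x|^2}\in\left]0,\infty\right].
\]
After the substitution $\alpha=-1/w$, the splitting condition of \cite[Proposition~2]{SC} says that the infimum of $g$ over $\left]\sigma^2,b_1\right[$ is less than $1$. We write it as $y<y_c$, where $y_c$ is the value of $y$ at which this infimum equals $1$.

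\subsection{General Analysis}
The set $D=\{w\in\CC\mid g(w)>1\}$ is open and bounded. Let $h(w)$ be the harmonic measure of $I$ in $D$, that is, the probability that planar Brownian motion started at $w$ hits $I$ before leaving $D$. The exponent of the problem is
\[
h=h(\sigma^2)\in\left[0,1\right[.
\]
For a scenario $S$ we define $D_S$, $h_S(w)$, and $h_S=h_S(s)$ from $g_S$ in the same way.

Since $g$ decreases strictly with $|\Im w|$, the component $D_0$ of $D$ that contains $\sigma^2$ is simply connected, and $h>0$ if and only if $y>y_c$. Let $\varphi$ map $D_0$ conformally onto the unit disc, with $\varphi(\sigma^2)=0$ and $\varphi'(\sigma^2)>0$. Put $\rho_i=\varphi(b_i)$ if $b_i\in D_0$ and $\rho_i=1$ otherwise. For $\rho_1<1$,
\begin{equation}\label{eq:h}
h=\frac{\mathcal E(0)}{\mathcal E(\rho_1)},\qquad
\mathcal E(z)=\int_{-1}^z\frac{dx}{\sqrt{(\rho_1-x)(\rho_2-x)(1-\rho_1x)(1-\rho_2x)}}.
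\end{equation}
Indeed, $\Re\mathcal E$ vanishes on the unit circle and is constant on $[\rho_1,\rho_2]$. This also shows that $h(w)$ increases on $[\sigma^2,b_1]$.

\head{Theorem 3.}
Suppose that $y>y_c$, that $y_1>0$, and that $G$ dominates a positive multiple of Lebesgue measure on $I$. Put
\[
r_S=p^{h_S}(\log p)^{(3-h_S)/2}.
\]
\begin{enumerate}
\item For small $\varepsilon>0$, there are estimators with $\hat q-q=O_\PP(r_S)$ and $\hat s-s=O_\PP(r_S/(p\ell))$, uniformly over $S\in\cS_p(\varepsilon)$.
\item In the Gaussian case,
\[
\lim_{\eta\downarrow0}\;\limsup_{p\to\infty}\;\sup_{\hat q}\;\inf_{S\in\cS_p(1/\ell)}\PP_S\big(|\hat q-q|\leq\eta r_S\big)=0,
\]
and the same holds for estimators $\hat s$ and the events $|\hat s-s|\leq\eta r_S/(p\ell)$.
\end{enumerate}

Thus a single estimator attains the rate $r_S$ throughout a fixed neighborhood of $H$, and this rate cannot be improved even on a shrinking neighborhood. The exponent $h$ itself requires no assumption on $G$.

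\head{Proposition 1.}
Let $y$, $y_1$, and $G$ be arbitrary, and let $\eta>0$. For small $\varepsilon$, there is an estimator with $\inf_{\cS_p(\varepsilon)}\PP_S(|\hat q-q|\leq p^{h+\eta})\to1$. In the Gaussian case, if $\eta<h$, then $\inf_{\cS_p(1/\ell)}\PP_S(|\hat q-q|\leq p^{h-\eta})\to0$ for every estimator.

\medskip
We now turn to exact detection near the threshold. For $\Delta\geq0$, let
\[
\cS_p(\varepsilon,\Delta)=\Big\{S\in\cS_p(\varepsilon)\;\Big|\;\inf_{s<x<b_1}g_S(x)\leq1+\Delta\Big\}.
\]

\head{Theorem 4.}
Suppose that $y=y_c$ and that $g$ attains its infimum over $\left]\sigma^2,b_1\right[$ at a point $t_*$ of this open interval. Let $\varepsilon>0$ be small, let $\Delta_p\geq0$, and put
\[
\pi_p=\sup_{\hat q}\;\inf_{S\in\cS_p(\varepsilon,\Delta_p)}\PP_S(\hat q=q).
\]
\begin{enumerate}
\item If $\Delta_p(\log p)^{2/3}\to0$, then $\pi_p\to1$.
\item In the Gaussian case, if $\liminf\Delta_p(\log p)^{2/3}>0$, then $\limsup\pi_p<1$.
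\item In the Gaussian case, if $\Delta_p(\log p)^{2/3}\to\infty$, then $\pi_p\to0$.
\end{enumerate}

The hypothesis on $t_*$ holds whenever $g(b_1)=\infty$. This covers the distributions of Theorem~3, and also those of \cite{SC}, which have an atom at $b_1$. The sufficient condition $\min g<1$ is therefore replaced by the sharp condition $\min g_S\leq1+o((\log p)^{-2/3})$, which does not require a gap in the sample spectrum.

The exponent $2/3$ has an informal explanation. If $\min g_S=1+\Delta$, then near $t_*$ the set $D_S$ resembles two sectors of opening $2\pi/3$ joined by a neck of width $\sqrt\Delta$. Brownian motion crosses such a neck with probability of order $\Delta^{3/2}$, so the condition in (i) corresponds to $p^{h_S}\to1$.

The lower bounds allow every matrix $B$, as for an uncalibrated array. For complex Gaussian data and detectors that use only the sample eigenvalues, they hold for any array geometry, because the law of these eigenvalues depends only on the spectrum of $R$.

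\subsection{Specific Cases}
If $y_1=0$, then $D$ is the disc with center $\sigma^2$ and radius $\sigma^2\sqrt y$. When $b_1<\sigma^2(1+\sqrt y)\leq b_2$, formula \eqref{eq:h} becomes
\[
h=\frac2\pi\arcsin\frac{1-\rho_1}{1+\rho_1},\qquad\rho_1=\frac{b_1-\sigma^2}{\sigma^2\sqrt y}.
\]
For instance, if $b_1=2\sigma^2$ and $y=9$, the minimax error in Proposition~1 is $p^{1/3+o(1)}$.

If $y_1>0$ and $G=\delta_{b_1}$, the threshold computed in \cite{SC} is
\[
y_c=\frac{(b_1-\sigma^2)^2}{\big((b_1^2y_1)^{1/3}+(\sigma^4(1-y_1))^{1/3}\big)^3},
\]
and Theorem~4 applies at $y=y_c$. For $y>y_c$, the error would stay bounded if the signal eigenvalues were known to be equal \cite{BCY}. By Proposition~1, it grows like a power of $p$ once they are only known to be nearly equal on average.

\section{Conclusion}
\label{sec:4}
The splitting criterion of \cite{SC} uses the values of $g$ on a real interval. Its values in the complex plane determine how well the sources can be counted when the criterion fails. The count remains exact in a window of width $(\log p)^{-2/3}$, and past the threshold the error is governed by a harmonic measure in $\{g>1\}$.

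We have not determined the constant in Theorem~3, the logarithmic factor for an arbitrary $G$, or the window when the minimum of $g$ lies at $b_1$. The estimators are built to attain the rates, and their behavior for moderate $p$ has not been studied.

\section{Appendix: Proofs}
\label{sec:5}
Standard facts of function theory, such as the two-constants theorem, the Bernstein--Walsh theorem, and Carath\'eodory's kernel theorem, can be found in \cite{Pom,Ran}. We also use the following case of \cite[Theorem~6]{MS}. Attach an $m\times m$ matrix to each edge of a connected directed multigraph without a bridge, multiply the corresponding entries, and sum over all labelings of the vertices by $1,\dots,m$. The result has modulus at most $m$ times the product of the operator norms.

Put $Z_i=V_iV_i^*-I_m$, $\rho=|\EE\xi^2|^2$, and $\kappa=\EE|\xi|^4-2-\rho$. For a permutation $\pi$ of $\{1,\dots,k\}$, let $Y_\pi(Q)=\tr(Z_{\pi(1)}Q\cdots Z_{\pi(k)}Q)$.

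\head{Lemma 1.}
Let $Q$ and $Q'$ have operator norms at most $b$ and squared Hilbert--Schmidt norms at most $n$. If $k\geq2$ and $\epsilon_k=(2+|\kappa|)k^2b^2\sqrt m/n\leq1/2$, then
\[
\Big|\sum_\pi\EE Y_{\rm id}(Q)\overline{Y_\pi(Q')}-k\langle Q,Q'\rangle^k-k\rho^k\langle Q,Q'^\top\rangle^k\Big|\leq2\epsilon_kn^k .
\]

\head{Proof.}
The entries of $Z=Z_1$ satisfy
\begin{equation}\label{eq:cov}
\EE Z_{ij}\overline{Z_{i'j'}}=\delta_{ii'}\delta_{jj'}+\rho\,\delta_{ij'}\delta_{ji'}+\kappa\,1_{\{i=j=i'=j'\}}.
\end{equation}
A term of the expansion is specified by giving each factor $Z_l$ of the first trace a partner in the second trace and one of the three types in \eqref{eq:cov}, with weights $1$, $\rho$, and $\kappa$. The term is then a sum over a graph with $k$ edges carrying $Q$ and $k$ edges carrying $\overline{Q'}$. At each vertex the two kinds have equally many ends. Hence each component has no bridge and has equally many edges of each kind.

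Call a $Q$-edge simple if it is the only $Q$-edge of its component. Such a component contributes $\langle Q,Q'\rangle$ or $\langle Q,Q'^\top\rangle$. If $j$ of the $Q$-edges are not simple, they lie in at most $j/2$ components, so the graph sum is at most $n^{k-j}(b^2\sqrt m)^j$ in modulus.

If the edge between $Z_l$ and $Z_{l+1}$ is simple, the partner and type of $Z_l$ determine those of $Z_{l+1}$. Either both have the first type and the partner moves one step forward, or both have the second type and it moves one step backward. So the terms with $j=0$ are the $2k$ terms displayed in the lemma. For $j\geq1$, the terms have total absolute weight at most $\binom kj(k(2+|\kappa|))^j$ and contribute at most $\epsilon_k^jn^k$. Summing over $j$ proves the lemma.

\head{Proof of Theorem 1.}
Put $f=\psi'$, $d=\deg\psi$, and $Q(w)=\Gamma^*(w-R)^{-1}\Gamma$. On $\cC$ we have $\|Q(w)\|\leq b$ and $\langle Q(w),Q(w')\rangle=ng_t(w,w')$. Expanding $\log\det(w-R-\Gamma Z\Gamma^*)$ for small $Z$ gives the polynomial identity
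\[
\tr\psi(R+\Gamma Z\Gamma^*)=\tr\psi(R)+\sum_{k=1}^d\frac1{2\pi\imath k}\oint_\cC f(w)\tr(ZQ(w))^k\,dw .
\]
A symmetric multi-affine function of $Z_1,\dots,Z_n$ is determined by its values at $Z_1=\dots=Z_n$. Therefore $U_\psi-\tr\psi(R)=\sum_{k=1}^dU^{(k)}$, where
\[
U^{(k)}=\frac1{2\pi\imath k(n)_k}\sum_{i_1,\dots,i_k\ \rm distinct}\oint_\cC f\,\tr(Z_{i_1}Q\cdots Z_{i_k}Q)\,dw .
\]
The summands are centered, and those with different sets of indices are orthogonal. By \eqref{eq:mink}, the tensor $T_k=(2\pi\imath)^{-1}\oint fQ^{\otimes k}dw$ has squared Hilbert--Schmidt norm $n^k\|f\|_{t,k}^2$. After integration, the main terms of Lemma~1 become $k\langle T_k,T_k\rangle$ and $k\rho^k\langle T_k,T_k^\top\rangle$. Since $(n)_k\geq n^k/2$, we obtain for $k\geq2$
\[
\EE|U^{(k)}|^2\leq\frac4k\|f\|_{t,k}^2+\frac{4\epsilon_k}{k^2}\Big(\int_\cC|f|\,|dw|\Big)^2,\qquad\frac{\epsilon_k}{k^2}\leq\frac{C\ell^2}{\sqrt p}.
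\]
For $k=1$, \eqref{eq:cov} gives the bound $(2+|\kappa|)\|f\|_{t,1}^2$. It remains to sum over $k\leq p^{1/6}$.

\head{Proof of Theorem 2.}
Let $\beta=1$ in the real case and $\beta=2$ in the complex case. Put $W=\sum_jt_jz_jz_j^*$ and $Z_j=z_jz_j^*-I_n$. For a tuple $J=(j_1,\dots,j_k)$ of distinct indices, let
\[
Y_J=\tr(Z_{j_1}\cdots Z_{j_k}),\qquad t_J=t_{j_1}\cdots t_{j_k},\qquad\mathsf c(J)=\EE[F(W)Y_J]/t_J .
\]
Differentiating the Gaussian density gives $\partial_j\Phi=\frac\beta2\mathsf c(j)$.

\emph{Step 1: divided differences.}
Replace $F(W)$ for a moment by $\exp(\frac{\imath\beta}2\tr TW)$, with $T$ Hermitian (real if $\beta=1$). Gaussian integration gives
\[
\mathsf c(J)=\EE F(W)\cdot\tr\prod_{j\in J}\Theta(t_j),\qquad\Theta(x)=\imath T(I_n-\imath xT)^{-1}.
\]
The matrices $\Theta(x)$ commute, and $\Theta(x)-\Theta(x')=(x-x')\Theta(x)\Theta(x')$. By uniqueness of Fourier transforms, the resulting linear relations hold for every bounded $F$. Thus $\mathsf c(J)$ depends only on the multiset of values $t_{j_1},\dots,t_{j_k}$, so that we may denote it by $\mathsf c[t_{j_1},\dots,t_{j_k}]$, and
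\[
\mathsf c(J,i)-\mathsf c(J,j)=(t_i-t_j)\,\mathsf c(J,i,j).
\]
It follows that the Newton polynomial
\[
L_{x_1,\dots,x_k}(z)=\sum_{l=1}^k\mathsf c[x_1,\dots,x_l]\prod_{i<l}(z-x_i)
\]
is unchanged when two adjacent nodes are exchanged. It is therefore symmetric in the nodes, and its value at a node $x$ is $\mathsf c[x]$.

\emph{Step 2: Bessel's inequality.}
Let $K=\lfloor p^{1/10}\rfloor$ and $k\leq2K$. Variables $Y_J$ with different sets of indices are orthogonal. The other inner products are nonnegative by \eqref{eq:cov}, as $\kappa=0$. By Lemma~1 with $Q=Q'=I_n$, or \eqref{eq:cov} if $k=1$, the Gram matrix of the $Y_J$ of length $k$ has row sums at most $3kn^k$. Hence
\begin{equation}\label{eq:gram}
\EE\Big|\sum_{|J|=k}\alpha_JY_J\Big|^2\leq3kn^k\sum_{|J|=k}|\alpha_J|^2,
\quad\text{and by duality}\quad
\sum_{k\leq2K}\sum_{|J|=k}\frac{t_J^2|\mathsf c(J)|^2}{kn^k}\leq3 .
\end{equation}
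Let $m_x$ be the multiplicity of the value $x$, and put $\tilde\nu=n^{-1}\sum_x(m_x-2K)_+x^2\delta_x$. The mass of $\nu_t-\tilde\nu$ is $O(p^{-2/5})$. A tuple of values $(x_1,\dots,x_k)$ comes from at least $\prod_i(m_{x_i}-2K)_+$ tuples $J$. So \eqref{eq:gram} gives, for every $j$,
\begin{equation}\label{eq:bessel}
\sum_{k\leq2K}\frac1k\int|\mathsf c[x_1,\dots,x_k]|^2d\tilde\nu^{\otimes k}\leq3,\qquad
\int|\mathsf c[x_1,\dots,x_K,t_j]|^2d\tilde\nu^{\otimes K}\leq CnK .
\end{equation}

\emph{Step 3: interpolation at random nodes.}
Let $\tilde g$ be $g_t^A$ computed with $\tilde\nu$. For $w$ within $1/p$ of $\Omega_t$, put
\[
\phi_w(x)=\frac{\min\{|w-x|^{-2},A\}}{\tilde g(w)},\qquad a_w(z)=\int|z-x|^2\phi_w(x)^2\,d\tilde\nu(x).
\]
Then $\phi_w\leq A$ and $a_w(w)\leq1/\tilde g(w)$. Let $f_w$ be the mean of $L_{x_1,\dots,x_K}$ over independent nodes with law $\phi_w\,d\tilde\nu$, that is,
\begin{equation}\label{eq:fw}
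f_w(z)=\sum_{k=1}^K\int\mathsf c[x_1,\dots,x_k]\,\phi_w(x_k)\prod_{i<k}(z-x_i)\phi_w(x_i)\,d\tilde\nu^{\otimes k}.
\end{equation}
Let $w\in\Omega_t$ and $|z-w|\leq1/p$. Both $a_w(z)$ and $a_z(z)$ are at most $a=1-\frac12p^{-1/20}$. Compare $f_w(z)$ and $f_z(z)$ with the mean of the Newton polynomial on $2K$ nodes, $K$ from each law. By the symmetry in Step~1, \eqref{eq:bessel}, and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:overlap}
|f_w(z)-f_z(z)|\leq CK^{3/2}a^{K/2}\leq p^{-5}.
\end{equation}
If $t_j\in\Omega_t$, appending the node $t_j$ gives in the same way $|\mathsf c(j)-f_{t_j}(t_j)|\leq C\sqrt{nK}\,a^{K/2}\leq p^{-5}$.

Put $f^0(w)=f_w(w)$. By \eqref{eq:bessel} and \eqref{eq:fw}, $f^0(w)$ is the value of a fixed linear form of norm at most $\sqrt3$ at a vector $\mathsf v(w)$ of a Hilbert space, where
\[
\langle\mathsf v(w),\mathsf v(w')\rangle=\Big(\int\phi_w\phi_{w'}\,d\tilde\nu\Big)\sum_{k=1}^Kk\alpha^{k-1},\qquad
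\alpha=\int(w-x)(\overline{w'}-x)\phi_w\phi_{w'}\,d\tilde\nu .
\]
As $|\alpha|\leq a$, this inner product is $O(|1-\alpha|^{-2})$. Taking $w'=w$ proves (ii) for $f^0$. On an arc as in (iii) the truncation at $A$ is inactive, so $\overline\alpha=g_t(w,w')/(g_t(w)g_t(w'))+O(p^{-2/5})$. Schur's test then proves (iii) for $f^0$.

\emph{Step 4: holomorphic correction.}
Let $f^1$ be the convolution of $f^0$ with a smooth radial probability density of radius $1/p$. This convolution leaves the polynomials $f_w$ unchanged. So \eqref{eq:overlap} gives $|f^1-f^0|\leq p^{-5}$ and $|\bar\partial f^1|\leq Cp^{-4}$ on the bounded set $\Omega_t$. Subtracting from $f^1$ the Cauchy transform of $1_{\Omega_t}\bar\partial f^1$ yields a holomorphic function on $\Omega_t$ within $Cp^{-4}$ of $f^0$. We take $f$ to be $\beta/2$ times this function.

\medskip
The next lemma serves to tune the estimators, and the one after it is the source of all the lower bounds.

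\head{Lemma 2.}
Let $E\subset\CC$ be a compact set disjoint from $\Sigma=[\sigma^2-\varepsilon,\sigma^2+\varepsilon]\cup I$. From $\lceil n/\ell\rceil$ snapshots one can select $\hat S\in\cS_p(\varepsilon)$ such that $\sup_E|g_{\hat S}-g_S|\leq\ell^{-3}$ with probability tending to one, uniformly over $S\in\cS_p(\varepsilon)$.

\head{Proof.}
For $w\in E$, $x\in\Sigma$, and large $C$, we have $|w-x|^{-2}=C^{-1}\sum_{j\geq0}(1-|w-x|^2/C)^j$ with geometric convergence. So $x^2|w-x|^{-2}$ is within $\ell^{-4}$ of a polynomial in $x$ of degree $d=O(\log\ell)$ with coefficients $p^{o(1)}$. Theorem~1 and \eqref{eq:mink}, applied on the circle $|w|=\ell$, give $\Var U_{x^k}\leq p^{o(1)}$ for $k\leq d$. It suffices to choose $\hat S$ so that its first $d$ traces of powers are within $\sqrt p$ of these estimates.

\medskip
When using Lemma~2, we condition on these snapshots and compute $U_\psi$, $g_t$, and $\|\cdot\|_t$ with the remaining ones. Then $g_t=(1+O(1/\ell))g_S$.

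For the lower bounds, fix $I'=[b_1,b']\subset I$ with $b'>b_1$, and $A$ such that $g^A>1$ on $\{\sigma^2\}\cup I'$. Since $g^A\uparrow g$, a large $A$ makes $g^A>1$ on any given compact subset of $D$. Put
\[
x(\vartheta)=\tfrac12(b_1+b')+\tfrac12(b'-b_1)\cos\vartheta,\qquad\vartheta_i=(i-\tfrac12)\pi/N\quad(1\leq i\leq N),
\]
where $N=\lceil C_0\ell\rceil$ and $C_0$ is large. Given $\mu\in[\sqrt p,p]$, a \emph{base scenario} $S_0$ has the following eigenvalues:
\begin{itemize}
\item for each $i$, a group of $\lfloor\frac{\pi\mu}{2N}\sin\vartheta_i\rfloor$ signal eigenvalues at $x(\vartheta_i)$, so that about $\mu$ eigenvalues are spread uniformly over $I'$;
\item further signal eigenvalues on a grid of $\lfloor p^{1/4}\rfloor$ points of $I$;
\item noise eigenvalues at $s_0$.
\end{itemize}
We require that $s_0\to\sigma^2$ and that the spectral distribution tend to $H$. Let $M\leq p/\ell^2$, $\theta\in[s_0,b_1]$, and $\lambda=(\lambda_0,\dots,\lambda_N)\in[-1,1]^{N+1}$. The spectrum $t(\theta,\lambda)$ is obtained by moving $M$ noise eigenvalues to $\theta$, the other noise eigenvalues to $s=s_0+\lambda_0/N$, and the $i$th group to $x(\vartheta_i')$, where $\vartheta_i'=\vartheta_i+\pi\lambda_i/(4N)$. This changes the distribution function by $O(1/N)$ in $L^1$. Note that $t(s_0,0)$ is the spectrum of $S_0$, and that $t(b_1,\lambda)$ is the spectrum of a scenario with $M$ more sources.

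Call $f$ \emph{admissible} if, for one of these spectra, it is holomorphic on $\Omega_t$, satisfies (ii) and (iii) of Theorem~2, and
\begin{equation}\label{eq:adm}
|f(s)|\leq\frac{C\ell}p,\qquad\int_0^\pi|f(x(\vartheta))|\sin^2\vartheta\,d\vartheta\leq\frac{C\ell}\mu,\qquad\sup_{I'}|f|\leq\frac{C\ell^4}\mu .
\end{equation}

\head{Lemma 3.}
Let the constant in \eqref{eq:adm} be large. Suppose that $[\theta_0,b_1]\subset\Omega_t$ for all these spectra, and that every admissible $f$ is bounded on $[\theta_0,b_1]$ by one piecewise continuous function, with integral $\mathcal I$. Then, for every $F$, there is a $\lambda$ such that
\begin{equation}\label{eq:move}
\Phi(t(b_1,\lambda))\leq\Phi(t(\theta_0,0))+M\mathcal I+o(1).
\end{equation}
If $\theta_0=s_0$ and the integers $k\geq0$ and $L\geq1$ satisfy $L(2k+1)\leq p/\ell^2$, then, in the Gaussian case, for every estimator there are an $M$ and a scenario $S$ with spectrum $t(b_1,\lambda)$ such that
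\begin{equation}\label{eq:fail}
\PP_S(|\hat q-q|\leq k)\leq1/L+L(2k+1)\mathcal I+o(1).
\end{equation}

\head{Proof.}
Let $\Psi(\theta)=\min_\lambda\{\Phi(t(\theta,\lambda))+2\|\lambda\|_\infty\}$. A minimizer has $\|\lambda\|_\infty\leq1/2$, so it is interior and satisfies $\sum_i|\partial\Phi/\partial\lambda_i|\leq2$. Let $f$ be given by Theorem~2 at this point. By part (i) of that theorem,
\[
|f(s)|\leq\frac{CN}p,\qquad\frac1N\sum_{i=1}^N|f(x(\vartheta_i'))|\sin^2\vartheta_i'\leq\frac{CN}\mu .
\]
By part (ii), $f$ is bounded on a fixed neighborhood of $I'$. Hence it is within $p^{-2}$ on $I'$ of a polynomial $P$ of degree $d\leq C\ell$, with $C$ independent of $C_0$. Put $T(\vartheta)=P(x(\vartheta))\sin^2\vartheta$. Each interval $[(i-1)\pi/N,i\pi/N]$ contains $\vartheta_i'$, so Bernstein's inequality in $L^1$ gives
\[
\int_0^\pi|T|\leq\frac\pi N\sum_i|T(\vartheta_i')|+\frac\pi N\int_0^\pi|T'|\leq\frac{CN}\mu+\frac{\pi(d+2)}N\int_0^\pi|T| .
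\]
For large $C_0$ this proves the second bound in \eqref{eq:adm}. The third follows because $|P(x(\vartheta))|$ exceeds half its maximum on an interval of length $c/d$. Thus $f$ is admissible. The function $\Psi$ is Lipschitz, and its upper right derivative is at most $\partial\Phi/\partial\theta$ at a minimizer, hence at most $M(|f(\theta)|+p^{-2})$. Integration gives \eqref{eq:move}.

Now take an event, and average its indicator over all rotations of the sensor space (unitary or orthogonal). The result is a function $F$ of the Gram matrix of the snapshots, and $\Phi(t)$ in \eqref{eq:Phi} is the average probability of the event over covariance matrices with spectrum $t$. Some such matrix gives the event probability at most $\Phi(t)$. If $S_0$ has $q_0$ sources, the events $\{|\hat q-q_0-j(2k+1)|\leq k\}$, $1\leq j\leq L$, are disjoint. One of them has $\Phi(t(s_0,0))\leq1/L$, and \eqref{eq:move} with $M=j(2k+1)$ gives \eqref{eq:fail}.

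\head{Proof of Theorem 3.}
Here $g=\infty$ on $I$, so $g>1$ on $[\sigma^2,b_2]$. The gradient of $g$ does not vanish outside this interval, so $\partial D$ is an analytic Jordan curve. Let $\chi_S$ map $D_S\smallsetminus I$ conformally onto an annulus $\{e^{-a_S}<|z|<1\}$, with $\chi_S(s)>0$ and $|\chi_S(w)|=e^{-a_Sh_S(w)}$.

As $\varepsilon\to0$ and $p\to\infty$, the functions $g_S(w,w')$, which are holomorphic in $(w,\overline{w'})$, converge uniformly near $\partial D$. By the implicit function theorem, the curves $\partial D_S$ and the Schwarz reflections in them converge as well. By the maximum principle and reflection, $\chi_S$ extends to a fixed neighborhood of $\partial D$ and converges to the corresponding map for $D$. So there is a thin compact neighborhood $\cN$ of $\partial D$ on which, uniformly in $S$,
\begin{equation}\label{eq:geom}
|\chi_S'|\asymp1,\qquad|\nabla g_S|\asymp1,\qquad(g_S-1)/(1-|\chi_S|)\asymp1 .
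\end{equation}
By the maximum principle again, if $|g_S-g_{S'}|\leq C/\ell$ on $\cN$, then $h_S(w)-h_{S'}(w)=O(1/\ell)$.

Consider a level curve of $|\chi_S|$ in $\cN$, and a spectrum $t$ in $[\sigma^2-\varepsilon,b_2]$ with $|g_t-g_S|\leq C/\ell$ on $\cN$. For $|w-w'|\leq c$, Taylor's formula gives $|g_t(w,w')-g_t(w')|\geq c|w-w'|$. Moreover, $|g_t(w,w')|^2\leq g_t(w)g_t(w')$. Together these show that, on arcs of a small fixed length,
\begin{equation}\label{eq:kernel}
\begin{aligned}
|1-g_t(w,w')|&\geq c\,(1/\ell+|w-w'|)&&\text{if }1/\ell\leq1-g_t\leq C/\ell\text{ on the curve},\\
|g_t(w)g_t(w')-g_t(w,w')|&\geq c\,(1/\ell+|w-w'|)&&\text{if }1/\ell\leq g_t-1\leq C/\ell\text{ on the curve}.
\end{aligned}
\end{equation}

(i) Take $\hat S$ from Lemma~2 with $E=\cN$, and write $\chi=\chi_{\hat S}$ and $a=a_{\hat S}$. Choose an integer $d$ with $e^{ad}\asymp p/\sqrt\ell$, and put
\[
\chi_d(w)=\frac1{2\pi\imath}\oint_{|\chi|=1+c}\frac{\chi(z)^d}{z-w}\,dz .
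\]
Under the Joukowski map of the exterior of the unit circle onto $\CC\smallsetminus I$, the function $\chi$ extends by reflection across this circle, with modulus less than $e^{-a}$ inside. Move the contour to a slightly smaller circle, where the integral is $O(e^{-ad})$. For $w$ away from $I$ we cross one pole, with residue $\chi(w)^d$. For $w\in I$ we cross two poles, with residues of modulus $e^{-ad}$. Also, $|\chi_d|\leq p^C$ on a fixed neighborhood of $\overline D$. The Bernstein--Walsh theorem therefore gives a real polynomial $\psi$ of degree $O(\ell)$ such that
\begin{equation}\label{eq:psi}
|\psi|\leq C\sqrt\ell/p\ \text{ on }I,\qquad\psi=\chi^d+O(\sqrt\ell/p)\ \text{ near }\sigma^2\text{ and near }\partial D .
\end{equation}
Hence $\psi(s)\asymp(\sqrt\ell/p)^{h_S}$, and $|\psi'/\psi|\leq C\ell$ near $s$.

Let $\cC=\{|\chi|=1+C'/\ell\}$, with $C'$ so large that the first line of \eqref{eq:kernel} applies. On $\cC$ we have $|\psi|\leq C$. The vectors $\mathsf e(w)=\big(k^{-1/2}\prod_{i\leq k}(w-x_i)^{-1}\big)_{k\geq1}$ in $\bigoplus_kL^2(\nu_t^{\otimes k})$ have inner products $-\log(1-g_t(w,w'))$. Thus
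\[
|\langle\mathsf e'(w),\mathsf e'(w')\rangle|\leq C|1-g_t(w,w')|^{-2}.
\]
By \eqref{eq:mink} and integration by parts, $2\pi\|\psi'\|_t$ is the norm of $\oint_\cC\psi\,\mathsf e'\,dw$. Splitting $\cC$ into a bounded number of short arcs and using \eqref{eq:kernel}, we get $\|\psi'\|_t^2\leq C\ell$. The same holds with $x\psi(x)$ in place of $\psi$. By Theorem~1 and \eqref{eq:psi},
\[
U_\psi=(p-q)\psi(s)+O_\PP(\sqrt\ell),\qquad U_{x\psi}=(p-q)s\psi(s)+O_\PP(\sqrt\ell).
\]
Both relative errors are $O_\PP(r_S/(p\ell))$. Define
\begin{equation}\label{eq:est}
\hat s=U_{x\psi}/U_\psi,\qquad\hat q=\text{the integer nearest to }p-U_\psi/\psi(\hat s).
\end{equation}
Then $\hat s-s=O_\PP(r_S/(p\ell))$. Whenever $|\hat s-s|\leq1/\ell$, we have
\begin{equation}\label{eq:plug}
|\hat q-q|\leq Cp\ell\,|\hat s-s|+O_\PP(r_S/\ell),
\end{equation}
which proves (i).

(ii) By the assumption on $G$, there is a base scenario with $I'=I$, $\mu\asymp p$, and $s_0=\sigma^2$ whose distribution function is within $O(1/N)$ of $H$ in $L^1$. For large $C_0$, all scenarios $S$ with spectrum $t(b_1,\lambda)$ lie in $\cS_p(1/\ell)$, and $r_S\asymp r_{S_0}$. Write $h_0(w)=h_{S_0}(w)$ and $h_0=h_0(\sigma^2)$.

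Let $\cC=\{|\chi_{S_0}|=1-C'/\ell\}$. If $C'$ and $A$ are large, the curve $\cC$ and its inside lie in every $\Omega_t$, and the second line of \eqref{eq:kernel} applies. So every admissible $f$ satisfies
\[
\int_\cC|f|^2\,|dw|\leq C\ell,\qquad\sup_\cC|f|\leq C\ell .
\]
Consider the holomorphic function $f_1(w)=(w-b_1)(w-b_2)(f(w)-f(s))/(w-s)$. Its modulus has mean $O(\sqrt\ell)$ on $\cC$ and, by \eqref{eq:adm}, mean $O(\ell/p)$ on $I$ with respect to $d\vartheta$.

Let $\theta$ lie in the left half of $[\sigma^2,b_1]$. In the region between $I$ and $\cC$, harmonic measure at $\theta$ has bounded density with respect to $d\vartheta$ on $I$ and to arc length on $\cC$. It gives $I$ the mass $h_0(\theta)+O(1/\ell)$, which stays away from $0$ and $1$. Subharmonicity of $\log|f_1|$ and Jensen's inequality yield
\[
|f_1(\theta)|\leq C(\ell/p)^{h_0(\theta)}\ell^{(1-h_0(\theta))/2}.
\]
Since $h_0(\theta)\geq h_0+c(\theta-\sigma^2)$ and $|s-\sigma^2|\leq1/\ell$, it follows that
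\[
|f(\theta)|\leq C\,(\theta-\sigma^2+1/\ell)\,e^{-c\ell(\theta-\sigma^2)}\,p^{-h_0}\ell^{(1+h_0)/2}+C\ell/p .
\]
On the right half of $[\sigma^2,b_1]$, the two-constants theorem and the bounds on $\sup_I|f|$ and $\sup_\cC|f|$ give $|f|\leq p^{-h_0-c}$. Hence Lemma~3 applies with
\[
\mathcal I\leq Cp^{-h_0}\ell^{(1+h_0)/2-2}=C/r_{S_0}.
\]
With $k=\lceil C\eta r_{S_0}\rceil$, the bound \eqref{eq:fail} becomes $1/L+CL\eta+o(1)$. Letting $\eta\to0$ and then $L\to\infty$ proves the claim for $\hat q$. The claim for $\hat s$ follows, because any estimator $\hat s$ can be inserted in the second formula of \eqref{eq:est}, and \eqref{eq:plug} still holds.

\head{Proof of Proposition 1.}
For $\delta>0$, let $D^\delta$ be the set where $g(w)+\delta\int_{\sigma^2}^{b_2}|w-x|^{-2}dx>1$. It contains $[\sigma^2,b_2]$ and is bounded by an analytic Jordan curve on which $g<1$. The intersection of these sets has interior $D$, because $g$ decreases strictly with $|\Im w|$. By the kernel theorem, the normalized Riemann maps of the $D^\delta$ converge to $\varphi$ on $D_0$. They increase on the real axis, so their values at $b_i$ tend to $\rho_i$. The right side of \eqref{eq:h} is continuous in $(\rho_1,\rho_2)$ and tends to $0$ as $\rho_1\to1$. We can therefore fix $\delta$ so that the harmonic measure of $I$ in $D^\delta$ is less than $h+\eta/2$ near $\sigma^2$.

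Construct $\psi$ as in \eqref{eq:psi} from $D^\delta$. For small $\varepsilon$ we have $g_S\leq1-c$ on $\partial D^\delta$. By Theorem~1 and \eqref{eq:mink}, $U_\psi$ and $U_{x\psi}$ have variance $O(\ell^2)$. The estimator \eqref{eq:est} thus has error $O_\PP(\ell^2p^{h+\eta/2})$.

For the lower bound, \eqref{eq:h} allows us to choose $\varrho<1$ and $I'\subset\{|\varphi|<\varrho\}$ such that the harmonic measure of $I'$ in $\{|\varphi|<\varrho\}$ exceeds $h-\eta/2$ on $[\sigma^2,b_1]$. Take $\mu=p/\ell^2$, $s_0=\sigma^2$, a base scenario within $O(\ell^{-2})$ of $H$, and $A$ large. Admissible functions are $O(1)$ on this domain and $O(\ell^6/p)$ on $I'$. Hence $\mathcal I\leq C\ell^6p^{-h+\eta/2}$, and \eqref{eq:fail} with $k=\lceil p^{h-\eta}\rceil$ completes the proof.

\medskip
One more lemma is needed for Theorem~4(ii).

\head{Lemma 4.}
Let $M=1$, and suppose that $g^A>1$ on $[\sigma^2,\theta_1]$, where $\sigma^2<\theta_1<b_1$. For any sequence of functions $F$, if $\Phi(t(s_0,0))\to0$, then $\Phi(t(\theta_1,0))\to0$.

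\head{Proof.}
Put $\Phi_p(\theta)=\Phi(t(\theta,0))$. By the proof of Theorem~2, $\Phi_p'(\theta)=\frac\beta2f_\theta(\theta)+o(1)$ and $a_\theta(\theta)\leq1-c$. In \eqref{eq:fw}, share the weight of each tuple of values equally among the tuples $J$ that produce it. This gives $f_\theta(\theta)=\EE[F\sum_J\alpha_JY_J]$, where
\[
|\alpha_J|\leq(C/n)^{|J|},\qquad\sum_{|J|=k}|\alpha_J|^2\leq Cn^{-k}e^{-ck}.
\]
Fix $k_0$ and let $\Xi=\frac\beta2\Re\sum_{|J|\leq k_0}\alpha_JY_J$. This is again a combination of the $Y_J$, since conjugation reverses $J$. By \eqref{eq:gram}, $\EE\Xi^2\leq C$ independently of $k_0$, and $\Phi_p'=\EE[F\Xi]+O(e^{-ck_0})+o(1)$.

We claim that, for each fixed $j$ and uniformly in $\theta$,
\begin{equation}\label{eq:mom}
\EE\Xi^{2j}=(2j-1)!!\,(\EE\Xi^2)^j+o(1).
\end{equation}
Consider $\EE Y_{J_1}\cdots Y_{J_{2j}}$ for tuples of total length $k$. Its coefficient is $O(p^{-k})$. It vanishes unless every index occurs at least twice, so there are at most $k/2$ distinct indices. Wick's formula expresses it as a sum over pairings of the vectors $z_i$ in which the two vectors of one factor $Z_i$ are never paired. Each pairing contributes $n$ to the number of loops formed by the pairs and the $k$ scalar products between consecutive factors. A loop contains at least two scalar products, because the indices within a tuple are distinct. So there are at most $k/2$ loops.

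A pattern of indices therefore contributes $o(1)$ unless each index occurs exactly twice and, for some pairing, each loop contains exactly two scalar products. In that case, two tuples that share an index share its neighbors, hence all their indices. The tuples thus fall into pairs with disjoint sets of indices, and the expectation factorizes. Dropping the disjointness changes the sum by $O(1/p)$. This proves \eqref{eq:mom}.

The functions $\Phi_p$ are uniformly Lipschitz. Let $\Phi_\infty$ be a subsequential limit. By H\"older's inequality and \eqref{eq:mom}, after letting $k_0\to\infty$, we have $|\Phi_\infty'|\leq C\sqrt j\,\Phi_\infty^{1-1/(2j)}$ almost everywhere. As $\Phi_\infty(\sigma^2)=0$, this gives $\Phi_\infty\leq(C/\sqrt j)^{2j}$ for every $j$. Hence $\Phi_\infty=0$.

\head{Proof of Theorem 4.}
For small $\varepsilon$, the convex function $g_S$ on $\left]s,b_1\right[$ has its minimum at a point $t_S$ near $t_*$, and $g_S''\asymp1$ there. Write $\omega=u+\imath v$. For real $x\neq0$,
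\[
\frac1{|x-\omega|^2}=\frac1{x^2}+\frac{2u}{x^3}+\frac{3u^2-v^2-2u|\omega|^2/x}{x^2|x-\omega|^2}.
\]
Sum this over $x=t_j-t_S$ with weights $t_j^2/n$. Since $g_S'(t_S)=0$, we get
\begin{equation}\label{eq:cusp}
g_S(t_S+\omega)=g_S(t_S)+c_S(\omega)\big(3u^2-v^2+\mathcal R\big),\qquad|\mathcal R|\leq C_1|u||\omega|^2,
\end{equation}
where $C_1$ is fixed, $c_S\geq c$ on bounded sets, and $c_S\leq C$ for $|u|\leq1/C_1$. The same formula holds for $g$ at $t_*$.

(i) Lemma~2, with $E$ an interval around $t_*$, gives $\hat t=t_{\hat S}$ with $|\hat t-t_S|\leq1/\ell$. Choose $\delta=\delta_p$ such that
\[
\delta^2/(\Delta_p+1/\ell)\to\infty\quad\text{and}\quad\delta^3\ell\to0 .
\]

\emph{Step 1: a contour.}
Fix $u_1>b_2$ such that $g_t(\hat t+\omega)\leq1/2$ for $|\omega|\geq u_1$. For a small fixed $a\leq1/(16C_1)$, put
\[
\cK=\big\{\omega\;\big|\;|u|\leq u_1,\ v^2\leq3u^2+b(u)\big\},\qquad b(u)=|u|^3/a+\tfrac34\delta^2 .
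\]
On the part of $\partial\cK$ where $|u|\leq1/(4C_1)$, the bracket in \eqref{eq:cusp} is at most $-b(u)/2$, and the resulting term of order $\delta^2$ absorbs $\Delta_p+O(1/\ell)$. On the rest of $\partial\cK$ we have $|\omega|\geq u_1$ if $a$ is small. Thus $g_t(\hat t+\omega)\leq1-c|u|^3$ on $\partial\cK$. By \eqref{eq:mink}, every $f$ holomorphic on $\hat t+\cK$ satisfies
\begin{equation}\label{eq:tail}
\|f\|_{t,k}\leq Ck^{-1/3}\sup_{\hat t+\cK}|f| .
\end{equation}

\emph{Step 2: a factor that suppresses the signal eigenvalues.}
On the plane slit along $\{\imath v\mid|v|\geq\delta\}$, define
\[
\mathcal U(\omega)=\Big(\frac\delta a\Big)^{3/2}\exp\Big(\frac32\arsinh\frac\omega\delta-\frac32\arsinh\frac\omega a\Big)
=\Big(\frac{\omega+\sqrt{\omega^2+\delta^2}}{\omega+\sqrt{\omega^2+a^2}}\Big)^{3/2}.
\]
This function is positive on $\RR$, is uniformly bounded on bounded sets, and is $O(\delta^3)$ on compact subsets of $\{u<0\}$. On a fixed neighborhood of $I-\hat t$ we have $\Re\,\mathcal U\geq c_1$ for some $c_1>0$.

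We claim that $\Re\,\mathcal U\geq0$ on $\cK$. By symmetry, let $v\geq0$. The number $\eta_\delta=\Im\arsinh(\omega/\delta)$ is the solution in $\left[0,\pi/2\right[$ of $v^2=u^2\tan^2\eta_\delta+\delta^2\sin^2\eta_\delta$, and likewise for $\eta_a$. Hence $\eta_\delta\geq\eta_a$, and we must show that $\eta_\delta\leq\eta_a+\pi/3$. This is clear if $v^2\leq3u^2$ or $\eta_a\geq\pi/6$. Otherwise $3u^2<v^2\leq u^2/3+a^2\eta_a^2$, so $\eta_a\geq|u|/a$. On $\cK$ we then have
\[
v^2\leq u^2(3+\eta_a)+\tfrac34\delta^2\leq u^2\tan^2(\pi/3+\eta_a)+\delta^2\sin^2(\pi/3+\eta_a),
\]
which proves the claim.

\emph{Step 3: a function of small norm.}
Fix $L\geq1$ and put
\[
f(\hat t+\omega)=f_L(\omega)\,e^{-3\ell\,\mathcal U(\omega)/c_1},\qquad f_L(\omega)=\frac1L\int_1^{e^L}e^{x\omega}\,dx .
\]
Then $|f|\leq C_L$ on $\hat t+\cK$ and $|f|\leq C_Lp^{-3}$ near $I$. The second factor of $f$ tends to $1$ uniformly on compact subsets of $\{u<0\}$, because $\delta^3\ell\to0$. For $u\leq0$ we have $|f_L|\leq\min\{e^L,2/(L|\omega|)\}$.

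For fixed $k$, apply \eqref{eq:mink} to a small loop around $I$ together with the boundary of the rectangle $-u_1\leq u\leq-ck^{-1/2}$, $|v|\leq u_1$. The loop contributes $o(1)$. On three sides of the rectangle, $g_t\leq1/2$ and $|f_L|\leq C/L$. On its right side,
\[
g_t(\hat t+\omega)\leq\frac{g_t(\hat t+u)}{1+v^2/b_2^2}\leq\big(1+C/k+o(1)\big)e^{-cv^2}.
\]
Therefore $\|f\|_{t,k}\leq C\min\{e^Lk^{-1/2},1/L\}+o(1)$. By \eqref{eq:tail} and dominated convergence,
\begin{equation}\label{eq:small}
\|f\|_t^2\leq C\sum_{k\geq1}\frac1k\min\Big\{\frac{e^{2L}}k,\frac1{L^2}\Big\}+o(1)\leq\frac CL+o(1).
\end{equation}

\emph{Step 4: polynomial approximation.}
Let $\mathcal G$ be the Green function of the complement of $\cK$ with pole at infinity. For $|v|\geq\delta$, the distance from $\imath v$ to $\cK$ is at least $c|v|$. Harnack's inequality along the imaginary axis gives $\mathcal G\geq\gamma:=\delta^C$ on the slits. Thus $f(\hat t+\cdot)$ is holomorphic and bounded by $p^C$ on $\cK\cup\{\mathcal G<\gamma\}$, and its $k$th Faber coefficient is at most $p^Ce^{-\gamma k}$. By Cauchy's formula on $\{\mathcal G=\gamma/2\}$ and Koebe's quarter theorem, the $k$th Faber polynomial is bounded on $\cK$ by $C\gamma^{-1}e^{\gamma k/2}$. Since $\gamma\geq\ell^{-C}$, truncation gives a real polynomial $\tilde f$ of degree at most $p^{1/7}$ with $|\tilde f-f|\leq p^{-3}$ on $\hat t+\cK$.

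\emph{Step 5: the detector.}
Put $\psi_L(x)=\int_x^{b_1}\tilde f$. Then $\psi_L=O(p^{-3})$ on $I$. For $x$ near $s$ we have $|\psi_L'(x)|\leq C/L$ and $\psi_L(x)\geq c$, with constants independent of $L$. The last bound holds because $f>0$ on $\RR$ and $\int_{-r}^0f_L\geq1-e^{-r}$. By Theorem~1, \eqref{eq:tail}, and \eqref{eq:small},
\[
\EE U_{\psi_L}=(p-q)\psi_L(s)+o(1),\qquad\Var U_{\psi_L}\leq C/L+o(1).
\]
Likewise, \eqref{eq:tail} shows that $U_{\psi_1}$ and $U_{x\psi_1}$ have bounded variance. Hence $\hat s=U_{x\psi_1}/U_{\psi_1}=s+O_\PP(1/p)$, and
\[
U_{\psi_L}/\psi_L(\hat s)=p-q+O_\PP(L^{-1/2}),
\]
uniformly in $S$. Rounding gives $q$ with an error probability whose upper limit tends to $0$ as $L\to\infty$. Letting $L$ grow slowly with $p$ proves (i).

(ii) and (iii). Replacing $\Delta_p$ by $\min\{\Delta_p,\ell^{-1/2}\}$ only shrinks the class, so we may assume that $\Delta_p\to0$. By strict convexity, $g>1$ on $[\sigma^2,b_1]\smallsetminus\{t_*\}$. Choose $b'>b_1$ and $A$ such that $g^A=g$ near $t_*$ and $g^A>1$ on $[\sigma^2,b']\smallsetminus\{t_*\}$.

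Take $\mu=\sqrt p$. The minimum of $g$ increases strictly and continuously with the noise power, so we can choose $s_0\to\sigma^2$ such that $g_{S_0}(t_0)=1+\Delta_p/2$, where $t_0=t_{S_0}$. Near $t_*$, all the spectra $t(\theta,\lambda)$ satisfy $g_t^A=g_{S_0}+O(1/\ell)$, and $1/\ell=o(\Delta_p)$. In particular, the scenarios with spectrum $t(b_1,\lambda)$ lie in $\cS_p(\varepsilon,\Delta_p)$.

Let $f$ be admissible. It is uniformly bounded on compact subsets of $\{g^A>1\}$. Let $D_+$ be the component of this set that contains $\left]t_*,b'\right]$. By \eqref{eq:adm} and the two-constants theorem,
\begin{equation}\label{eq:right}
|f|\leq p^{-c}\quad\text{on each compact subset of }D_+ .
\end{equation}

We now carry this bound through the neck at $t_0$. Put $\delta^2=c_2\Delta_p$ with $c_2$ small, and fix a small $r_1\leq1/(16C_1)$. Define $\Lambda$ by $\delta\cosh\Lambda=r_1$. On the rectangle of points $\zeta=x+\imath\eta$ with $|x|\leq\Lambda$ and $|\eta|\leq\pi/3$, put
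\[
\zeta'=x'+\imath\eta'=\zeta-8C_1\delta\sinh\zeta,\qquad\omega=\delta\sinh\zeta',\qquad r=\delta\cosh x .
\]
Then $|x'-x|\leq1/2$, $|x'|\leq|x|$, $|\omega|\leq r$, and $|\eta'|\leq\pi/3-4\sqrt3\,C_1r$. Convexity of $\tan^2$ gives $\tan^2\eta'\leq3-8C_1r$, whence
\[
v^2=u^2\tan^2\eta'+\delta^2\sin^2\eta'\leq3u^2-8C_1|u|^3+\delta^2 .
\]
The bracket in \eqref{eq:cusp} is therefore at least $4C_1|u|^3-2\delta^2$. For small $c_2$ this yields
\[
g_t^A(t_0+\omega)-1\geq c(\delta^2+|u|^3)\geq c(\delta+|\omega|)^3 .
\]
By Theorem~2(ii), the function $f_2(\zeta)=(\delta\cosh\zeta')^3f(t_0+\omega)$ is holomorphic and bounded by $C$ on the rectangle.

On the segment $x=\Lambda$, $|\eta|\leq\pi/6$, we have $r_1/4\leq u\leq r_1$ and $|v|\leq u$. By \eqref{eq:cusp} for $g$, the corresponding points $t_0+\omega$ stay in a compact subset of $D_+$, so $|f_2|\leq p^{-c}$ on this segment. By separation of variables, its harmonic measure at a real point $x$ with $|x|\leq\Lambda-1$ is at least $ce^{3(x-\Lambda)/2}\geq c\delta^3r^{-3/2}$. With $\tau=\delta^3\ell$, the two-constants theorem gives
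\[
|f(t_0+\omega)|\leq Cr^{-3}\exp(-c\tau r^{-3/2})\leq C\tau^{-2}.
\]
These real points $\omega$ cover $[-r_1/10,r_1/10]$. Hence $[s_0,b_1]\subset\Omega_t$, and
\begin{equation}\label{eq:neck}
|f|\leq C\tau^{-2}\quad\text{on }[t_*-r_1/20,\,t_*+r_1/20],\qquad\tau\asymp\Delta_p^{3/2}\log p .
\end{equation}

In case (iii), $\tau\to\infty$. By \eqref{eq:neck} and the two-constants theorem on both sides of $t_*$, the admissible functions tend to $0$ uniformly on $[s_0,b_1]$. So $\mathcal I\to0$, and \eqref{eq:fail} with $k=0$ gives $\limsup\pi_p\leq1/L$ for every $L$.

In case (ii), $\tau\geq c$. Suppose that, along a subsequence, some detector is correct with probability tending to one uniformly over the class. Take $M=1$, and let $F$ be the rotation average of the indicator of $\{\hat q=q_0+1\}$, where $q_0$ is the number of sources of $S_0$. Then $\Phi(t(s_0,0))\to0$, while $\Phi(t(b_1,\lambda))\to1$ uniformly in $\lambda$. For a small fixed $r_2>0$, Lemma~4 gives $\Phi(t(t_*-r_2,0))\to0$. By \eqref{eq:right} and \eqref{eq:neck}, Lemma~3 applies with $\theta_0=t_*-r_2$ and $\mathcal I\leq Cr_2+o(1)$. Now \eqref{eq:move} gives $1\leq Cr_2$, which is false for small $r_2$. This proves (ii).

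\begin{thebibliography}{99}
\bibitem{BCY} Z. D. Bai, J. Chen, and J. Yao, On estimation of the population spectral distribution from a high-dimensional sample covariance matrix, {\em Aust. N. Z. J. Stat.,} vol. 52, pp. 423--437, 2010.
\bibitem{BS98} Z. D. Bai and J. W. Silverstein, No eigenvalues outside the support of the limiting spectral distribution of large-dimensional sample covariance matrices, {\em Ann. Probab.,} vol. 26, pp. 316--345, 1998.
\bibitem{BS99} Z. D. Bai and J. W. Silverstein, Exact separation of eigenvalues of large dimensional sample covariance matrices, {\em Ann. Probab.,} vol. 27, pp. 1536--1555, 1999.
\bibitem{BS04} Z. D. Bai and J. W. Silverstein, CLT for linear spectral statistics of large-dimensional sample covariance matrices, {\em Ann. Probab.,} vol. 32, pp. 553--605, 2004.
\bibitem{BM} D. Banerjee and Z. Ma, Asymptotic normality and analysis of variance of log-likelihood ratios in spiked random matrix models, arXiv:1804.00567, 2018.
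\bibitem{Dei} B. Deitmar, Estimation of population linear spectral statistics by Marchenko--Pastur inversion, arXiv:2504.03390, 2025.
\bibitem{Dob} E. Dobriban, Sharp detection in PCA under correlations: all eigenvalues matter, {\em Ann. Statist.,} vol. 45, pp. 1810--1833, 2017.
\bibitem{EK} N. El Karoui, Spectrum estimation for large dimensional covariance matrices using random matrix theory, {\em Ann. Statist.,} vol. 36, pp. 2757--2790, 2008.
\bibitem{KV} W. Kong and G. Valiant, Spectrum estimation from samples, {\em Ann. Statist.,} vol. 45, pp. 2218--2247, 2017.
\bibitem{MS} J. A. Mingo and R. Speicher, Sharp bounds for sums associated to graphs of matrices, {\em J. Funct. Anal.,} vol. 262, pp. 2272--2288, 2012.
\bibitem{OMH} A. Onatski, M. J. Moreira, and M. Hallin, Asymptotic power of sphericity tests for high-dimensional data, {\em Ann. Statist.,} vol. 41, pp. 1204--1231, 2013; Signal detection in high dimension: the multispiked case, ibid., vol. 42, pp. 225--254, 2014.
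\bibitem{PSW} Y. Polyanskiy, A. T. Suresh, and Y. Wu, Sample complexity of population recovery, {\em Proceedings of the Conference on Learning Theory,} 2017.
\bibitem{Pom} Ch. Pommerenke, {\em Boundary Behaviour of Conformal Maps.} Springer, 1992.
\bibitem{Ran} T. Ransford, {\em Potential Theory in the Complex Plane.} Cambridge University Press, 1995.
\bibitem{RMSE} N. R. Rao, J. A. Mingo, R. Speicher, and A. Edelman, Statistical eigen-inference from large Wishart matrices, {\em Ann. Statist.,} vol. 36, pp. 2850--2885, 2008.
\bibitem{SC} J. W. Silverstein and P. L. Combettes, Spectral theory of large dimensional random matrices applied to signal detection, technical report, 1990 (arXiv, December 2022). Short version: {\em IEEE Trans. Signal Process.,} vol. 40, pp. 2100--2105, 1992.
\end{thebibliography}
\end{document}
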